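\documentclass{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\title[One sampling sequence for all polyanalytic Fock spaces]{One sampling sequence for all true polyanalytic Fock spaces: uniform bounds near the Nyquist rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every planar lattice of non-integer density $D$ has an arbitrarily small perturbation which is a sampling sequence for the sum of \emph{any} $m<D$ true polyanalytic Fock spaces, with constants that do not depend on the spaces chosen. Apart from finitely many possible exceptions, the same sequence is uniformly interpolating for all sums of $m>D$ such spaces. In particular, a single set of density arbitrarily close to one generates Gabor frames with all the Hermite functions $h_n$, with common frame bounds, and for large $n$ the bounds can be taken to be $(\sqrt D\pm1)^2+o(1)$. The proofs combine a spectral confinement theorem for random operators, a Remez estimate for Gram determinants and a resampling procedure on infinitely many scales. As applications we obtain stable multiplexing with infinitely many potential users, and exact observability of the Schr\"odinger equation in a constant magnetic field from $1+\varepsilon$ points per flux quantum.
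\end{abstract}

\maketitle

\section{Introduction}

This paper shows that the cost of stably sampling polyanalytic functions depends on how many true polyanalytic components they have, and not on the orders of those components. This holds for the density of the samples and for the sampling constants, and one set of points serves for all orders at once.

\subsection{Overview}

Let $\mathcal F^0$ be the Bargmann-Fock space of entire functions in $L^2(\C,e^{-\pi|z|^2}dz)$, where $dz$ is area measure. The \emph{true polyanalytic Fock spaces}
\[
\mathcal F^k=(\partial_z-\pi\overline z)^k\mathcal F^0,\qquad k=0,1,2,\dots,
\]
form an orthogonal decomposition of this $L^2$ space \cite{Vas}. For a finite nonempty set $S$ of nonnegative integers, put $\mathbf F^S=\bigoplus_{k\in S}\mathcal F^k$. A sequence $\Gamma\subset\C$ is \emph{sampling} for $\mathbf F^S$, with bounds $A,B>0$, if
\begin{equation}\label{sampling}
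A\|F\|^2\le\sum_{\gamma\in\Gamma}|F(\gamma)|^2e^{-\pi|\gamma|^2}\le B\|F\|^2,\qquad F\in\mathbf F^S .
\end{equation}
It is \emph{interpolating}, with bound $A>0$, if for each $c\in l^2(\Gamma)$ some $F\in\mathbf F^S$ satisfies $F(\gamma)e^{-\pi|\gamma|^2/2}=c_\gamma$ and $A\|F\|^2\le\|c\|^2$.

When $S=\{0,\dots,m-1\}$ one obtains the Fock space of polyanalytic functions of order $m$. Abreu \cite{Abreu} proved that a lattice of density $D$ is sampling for this space exactly when $D>m$, and interpolating exactly when $D<m$. The first statement is equivalent to the superframe theorem of Gr\"ochenig and Lyubarskii \cite{GL}. The main problem left in \cite{Abreu} concerns an individual space $\mathcal F^n$ or, equivalently, Gabor frames with the Hermite window $h_n$: does stable sampling become more expensive as $n$ grows?

There is reason to expect that it does. The reproducing kernel of $\mathcal F^n$ oscillates on the scale $n^{-1/2}$ and spreads over a disc of radius about $n^{1/2}$. We show that, for a well chosen set, neither the density nor the constants need to deteriorate.

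Fix a lattice $\Lambda\subset\C$ whose density $D$ is not an integer, and fix $\eta>0$. We construct a uniformly discrete sequence
\[
\Gamma=\{\gamma_\lambda\}_{\lambda\in\Lambda},\qquad|\gamma_\lambda-\lambda|<2\eta,
\]
for which the following three results hold simultaneously.

\medskip
\noindent\textbf{Theorem \ref{thm:samp}.} \emph{$\Gamma$ is sampling for $\mathbf F^S$ if and only if $|S|<D$. The bounds $A$ and $B$ can be chosen independently of $S$.}

\medskip
\noindent\textbf{Theorem \ref{thm:int}.} \emph{With at most finitely many exceptions $S$, the sequence $\Gamma$ is interpolating for $\mathbf F^S$ if and only if $|S|>D$, and the bound can be chosen independently of $S$.}

\medskip
\noindent\textbf{Theorem \ref{thm:asym}.} \emph{Fix $m$, and let $\min S\to\infty$ with $|S|=m$ and $\max S\le(\min S)^2$. Then one can take}
\[
A=(\sqrt D-\sqrt m)^2-o(1),\qquad B=(\sqrt D+\sqrt m)^2+o(1).
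\]
\emph{Here $A$ is the sampling bound if $m<D$ and the interpolation bound if $m>D$.}

\medskip
The transform of \cite{Abreu} turns Theorem \ref{thm:samp} into a statement about Gabor systems. A single set of density $m+\varepsilon$ generates a superframe with \emph{every} vector of $m$ distinct Hermite functions, and all these superframes have common bounds.

\subsection{The results of Gr\"ochenig-Lyubarskii, Balan-Casazza-Landau and Lemvig}

By \cite{GL}, the window $h_n$ generates a frame on every lattice of density greater than $n+1$. As observed in \cite{Abreu}, the theorem of Balan, Casazza and Landau \cite{BCL} then gives frames of density close to one, on sets which depend on $n$.

The lattice problem has advanced considerably this year. Faulhuber, Shafkulovska and Zlotnikov \cite{FSZ} replaced $n+1$ by $n^{2/3+\varepsilon}$ for rectangular lattices and large $n$. The frame set of $h_1$ was determined in \cite{FP}; see also \cite{LST}. The result closest to ours is the following.

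\medskip
\noindent\textbf{Theorem} (Lemvig \cite{Lemvig}). \emph{If $ab<1$ is irrational, then every Hermite function generates a Gabor frame on $a\mathbb Z\times b\mathbb Z$.}

\medskip
Its proof is qualitative, treats one window at a time and gives no estimate of the lower frame bound. To our knowledge, no set of finite density was previously known to give bounds independent of $n$, even for $m=1$.

Some care in choosing $\Gamma$ is unavoidable. Density alone does not decide the frame property for $h_n$, $n\ge1$ \cite{BM}. We cannot always take $\Gamma=\Lambda$, because odd Hermite functions fail on rectangular lattices of density $3/2$ \cite{LN}. The independent random perturbations of Section 4 also fail almost surely for such a lattice, since they contain arbitrarily large, almost unperturbed patches (compare \cite{BG}).

The situation differs from that of band-limited functions. Olevskii and Ulanovskii \cite{OU} constructed sequences which are sampling for all compact spectra of a given measure, and proved that the bounds cannot be uniform. When the spectrum is a set of polyanalytic orders, uniform bounds are possible.

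\subsection{New concepts}

Three notions organize the proof.
\begin{itemize}
\item An \emph{incoherent system} is a family of independent, pairwise almost orthogonal random operators of finite rank. It models sampling in spaces of high order.
\item A \emph{block projection} acts on finite groups of samples and almost erases the components of low order. It separates orders of very different sizes.
\item A \emph{regular} random perturbation has leading binary digits with a finite range of dependence, and independent uniform later digits. Regularity survives local repairs and is enough to produce incoherent systems.
\end{itemize}

\subsection{Technical summary of proofs}

We first show that the frame operator of an incoherent system has almost no spectrum outside the Marchenko-Pastur interval. The model is the theorem of Bai and Yin \cite{BY}, and we use the standard device of removing one sample from a resolvent \cite{BS}. General estimates for incoherent vectors, such as \cite{Tropp}, lose a logarithmic factor, which we cannot afford. We avoid the loss by bounding the spectral mass outside an interval by a small multiple of the mass outside a slightly smaller one.

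This yields local conditions which control the high orders and fail with very small probability. For each fixed $S$, we find another such condition from Gram determinants. We then satisfy all the conditions, at all places, by resampling the points where they fail. This idea comes from Moser and Tardos \cite{MT}. Finally, block projections allow an induction on $|S|$.

\subsection{Organization of the paper}

Section 2 collects known facts. Section 3 treats incoherent systems, and Section 4 treats perturbations of a lattice. The sampling and interpolation theorems are proved in Sections 5 and 6. Section 7 contains applications and questions.

\section{Background}

\subsection{Landau levels}

It is convenient to absorb the weight and work with the \emph{Landau levels} $H_k=e^{-\pi|z|^2/2}\mathcal F^k\subset L^2(\C)$. Let $H_S=\bigoplus_{k\in S}H_k$, and let $P_k$, $P_S$ be the orthogonal projections. For the following facts see \cite{Abreu,Vas}.

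The map $F\mapsto(\pi^kk!)^{-1/2}(\partial_z-\pi\overline z)^kF$ induces a unitary operator $H_0\to H_k$. It commutes with the magnetic translations
\[
U_wu(z)=e^{i\pi\operatorname{Im}(z\overline w)}u(z-w),
\]
and so do the $P_k$ and the operator $\mathbf a=\partial_{\overline z}+\pi z/2$. One has
\begin{equation}\label{energy}
\|\mathbf au\|^2=\pi\sum_kk\|P_ku\|^2 .
\end{equation}
For $z=x+i\omega$, let $\pi_z$ be the time-frequency shift by $(x,-\omega)$. Up to a unimodular factor depending only on $z$, the Gabor transform $f\mapsto\langle f,\pi_zh_k\rangle$ is a unitary map from $L^2(\R)$ onto $H_k$. Thus (\ref{sampling}) says that $\{\pi_\gamma(h_k)_{k\in S}\}_{\gamma\in\Gamma}$ is a frame for $L^2(\R,\C^{|S|})$ with bounds $A,B$.

The reproducing kernel of $H_S$ at $z$ is
\[
v_z=U_z\sum_{k\in S}\phi_k(|\cdot|),\qquad\phi_k(r)=L_k(\pi r^2)e^{-\pi r^2/2},
\]
where $L_k$ is the Laguerre polynomial. We have $\|v_z\|^2=|S|$, $\int v_zv_z^*\,dz=P_S$ and $|\langle h_k,\pi_zh_k\rangle|=|\phi_k(|z|)|$. On $|z|\le2$, the map $z\mapsto v_z$ has Lipschitz constant at most $C|S|^{1/2}(1+\max S)^{1/2}$.

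\subsection{Estimates for high levels}

The classical bounds for Laguerre functions \cite[Lemma 1.5.3]{Thang} give, with absolute constants,
\begin{equation}\label{lag}
|\phi_k(r)|\le Ck^{-1/4}(1+r^{-1/2})\quad(k\ge1),\qquad
|\phi_k(r)|\le Ce^{-cr^2}\quad(r^2\ge3k+3).
\end{equation}
Let $e_\zeta$ be multiplication by $e^{2\pi i\operatorname{Re}(z\overline\zeta)}$. For $k\geq1$ and all $l$,
\begin{equation}\label{mod}
\|P_le_\zeta P_k\|^2\le Ck^{-1/4}(1+|\zeta|^{-1/2}).
\end{equation}
Indeed, $e_\zeta$ transforms $\langle f,\pi_zh_k\rangle$ into $\langle\pi_wf,\pi_z\pi_wh_k\rangle$ for some $w$ with $|w|=|\zeta|$. By the orthogonality relations, the left side of (\ref{mod}) is $p_l=|\langle\pi_wh_k,h_l\rangle|^2$. The unitary map $h_l\mapsto e^{il\theta}h_l$ rotates the time-frequency plane, so $|\sum_lp_le^{il\theta}|=|\phi_k(|w||1-e^{i\theta}|)|$. Integration in $\theta$ and (\ref{lag}) give (\ref{mod}).

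\subsection{Four known theorems}

\ \smallskip

\noindent\textbf{Theorem A} \cite{Ly,Seip,SW}. A uniformly discrete sequence is sampling for $\mathcal F^0$ if and only if its lower Beurling density is greater than $1$. It is interpolating if and only if its upper Beurling density is less than $1$.

\medskip
\noindent\textbf{Theorem B} (a special case of \cite{FGHKR}). A sampling sequence for $\mathbf F^S$ has lower Beurling density at least $|S|$. An interpolating sequence has upper Beurling density at most $|S|$.

\medskip
\noindent\textbf{Theorem C} (Remez inequality \cite{BrG}). If $\mathcal K\subset\R^2$ is a convex body, $E\subset\mathcal K$ is measurable and $p$ is a real polynomial of degree at most $N$, then $\sup_{\mathcal K}|p|\le(8|\mathcal K|/|E|)^N\sup_E|p|$.

\medskip
We write $\|\cdot\|_p$ for Schatten norms and $\|\cdot\|$ for the operator norm.

\medskip
\noindent\textbf{Theorem D} \cite{PX}. Let $Z$ be a bounded matrix-valued function of a sequence of independent variables. Suppose that $Z-\Delta_k$ does not depend on the $k$th variable. For $2\le p<\infty$,
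\[
\E\|Z-\E Z\|_p^p\le C_p\,\E\Big\|\sum_k\Delta_k\Delta_k^*\Big\|_{p/2}^{p/2}+C_p\,\E\Big\|\sum_k\Delta_k^*\Delta_k\Big\|_{p/2}^{p/2},
\]
with $C_p$ independent of the size of the matrices.

\medskip
This combines the noncommutative Burkholder-Gundy and Stein inequalities of \cite{PX}, since the martingale differences of $Z$ are $(\E_k-\E_{k-1})\Delta_k$. We also use Riesz-Thorin interpolation for noncommutative $L^p$ spaces.

\section{Incoherent systems}

\subsection{Definitions}

Let $H=H_S$. Let $\mathcal L_0\subset\mathcal L$ be lattices in $\C$, let $F$ be a set of representatives of $\mathcal L/\mathcal L_0$, and let $\Omega_0$ be a fundamental domain for $\mathcal L_0$. Consider independent random operators $V_i:\C^r\to H$, $i\in\mathcal L$. We assume that, for $t\in\mathcal L_0$, the operator $V_{i+t}$ has the law of $U_tV_i$ up to a unimodular constant. Put
\[
T=\sum_iV_iV_i^*,\qquad G=(V_i^*V_j)_{i,j},\qquad M_i=\E V_iV_i^*,\qquad M=\sum_iM_i .
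\]
The operators $T$ and $M$ act on $H$. We assume that $\|T\|$ has a deterministic bound, whose value plays no role.

\begin{definition}
Fix $m,d,K>0$ with $d\ne m$, and let $0<\mu<\min(1,d/2)$. The system is \emph{$\mu$-incoherent} if, surely,
\[
\|V_i^*V_j-m\delta_{ij}\|\le\mu,\qquad\|M_i\|\le\mu,\qquad\|M-d\|\le\mu,\qquad r|F|\le\mu^{-K}.
\]
\end{definition}

Write $\EE=\sum_{i\in F}\E$ and $\tau(X)=\E\tr(1_{\Omega_0}X1_{\Omega_0})$. If $(Y_i)$ is a family of positive random operators whose law is covariant under $\mathcal L_0$, then tiling the plane by translates of $\Omega_0$ gives
\begin{equation}\label{transport}
\tau\Big(\sum_iY_i\Big)=\EE\tr Y_i .
\end{equation}
In particular $\tau(T)=\tau(M)\le C\mu^{-K}$, and so $\tau(P_S)\le C\mu^{-K}$. On the algebra of operators on $H$ which commute with all $U_t$, $t\in\mathcal L_0$, the functional $\tau$ is a finite trace.

Let $a=(\sqrt d-\sqrt m)^2$ and $b=(\sqrt d+\sqrt m)^2$.

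\begin{theorem}\label{thm:rm}
For $0<\varepsilon<a$ and $N>0$ there is $C=C(m,d,K,\varepsilon,N)$ such that, for every $\mu$-incoherent system, the following are at most $C\mu^N$:
\begin{enumerate}
\item[(i)] $\tau(1_{[b+\varepsilon,\infty)}(T))$;
\item[(ii)] $\tau(1_{[0,a-\varepsilon]}(T))$, if $d>m$;
\item[(iii)] $\EE\tr\big(1_{[0,a-\varepsilon]}(G)\big)_{ii}$, if $d<m$.
\end{enumerate}
\end{theorem}

The proof uses three lemmas. No constant in this section depends on $\mu$, $r$ or $F$, and we may assume that $\mu$ is small.

For a measure $\nu$ put $\widehat\nu(z)=\int(x-z)^{-1}d\nu(x)$. Let $\sigma$ be the Marchenko-Pastur law whose transform $g=\widehat\sigma$ satisfies
\begin{equation}\label{mp}
(1+zg)(1+s)=dg,\qquad s=mg .
\end{equation}
It is carried by $[a,b]$, apart from an atom of mass $(1-d/m)_+$ at $0$. Equation (\ref{mp}) shows that $g$ and $1+s$ do not vanish off the support. Finally, let
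\[
T_i=T-V_iV_i^*,\qquad\nu_i(\cdot)=V_i^*1_{(\cdot)}(T_i)V_i,\qquad q_i=\widehat\nu_i .
\]

\subsection{The resolvent far from the spectrum}

\begin{lemma}\label{lem:far}
For each $p\ge2K+4$ there is $t_0\ge4$ such that $\EE\|q_i(-t)-s(-t)\|_p^p\le C\mu^{p/2}$ for all $t\ge t_0$.
\end{lemma}

\begin{proof}
Evaluate $q_k,g,s$ at $-t$, where $t\ge4$ and $\kappa=(m+1)/t\le1$. Constants may depend on $p$, but not on $t$. Let $R=(T+t)^{-1}$, and let $R_k$, $R_{ij}$ be the resolvents with the indicated terms omitted. Then $0\le q_k\le\kappa$ and
\begin{equation}\label{res}
V_k^*R_k=(1+q_k)V_k^*R,\qquad R_k-R=RV_k(1+q_k)V_k^*R\le R_kV_kV_k^*R_k .
\end{equation}
Hence omitting one or two terms changes $\E R$ by at most $2\mu$ in norm. The matrices $W_{ij}=V_i^*RV_j=W_{ji}^*$ satisfy
\begin{equation}\label{ward}
\sum_kW_{ik}W_{ik}^*=V_i^*RTRV_i\le\kappa .
\end{equation}
Put $X=\E R-g$ and define the finite quantities
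\[
\alpha_1^p=\EE\sum_{j\ne i}\|W_{ij}\|_p^p,\quad\alpha_2^p=\EE\|q_i-s\|_p^p,\quad\alpha_3^p=\tau(|X|^p),\quad\theta^p=\mu^{p-2-K}.
\]

\emph{Fluctuations.} Apply Theorem D to $W_{ij}$, conditionally on $V_i,V_j$, with $\Delta_k=-W_{ik}(1+q_k)W_{kj}$ for $k\ne i,j$. By (\ref{ward}), the map $(Y_k)_k\mapsto(\sum_kW_{ik}Y_kW_{ik}^*)_i$ has norm at most $\kappa$ for the operator norm and for the trace norm, and hence for the $p/2$ norm. For fixed $j$ this gives
\[
\sum_i\Big\|\sum_{k\ne i,j}\Delta_k\Delta_k^*\Big\|_{p/2}^{p/2}\le2^p\kappa^{p/2}\sum_{k\ne j}\|W_{kj}\|_p^p .
\]
The other term in Theorem D is the same with $i$ and $j$ interchanged. By periodicity, an expected sum over $i\in F$, $j\in\mathcal L$ equals the one over $j\in F$, $i\in\mathcal L$. Therefore, with $j=i$ included,
\begin{equation}\label{fluct}
\Big(\EE\sum_j\big\|W_{ij}-\E[W_{ij}\mid V_i,V_j]\big\|_p^p\Big)^{1/p}\le C\sqrt\kappa\,\alpha_1 .
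\end{equation}

\emph{Conditional means.} We have
\begin{equation}\label{interp}
\EE\sum_j\|V_i^*XV_j\|_p^p\le C\tau(|X|^p).
\end{equation}
For the exponent $2$, and any deterministic $X$ commuting with the $U_t$, this follows from independence, $M\le d+1$, $V_iV_i^*\le m+1$ and (\ref{transport}). The estimate for the exponent $\infty$ is clear, and we interpolate.

For $i\ne j$ let
\[
W'_{ij}=V_i^*R_{ij}V_j=(1+q_i)W_{ij}(1+V_j^*R_{ij}V_j).
\]
Then $\|W'_{ij}-W_{ij}\|_p\le3\kappa\|W_{ij}\|_p$. Also
\[
\E[W'_{ij}\mid V_i,V_j]=V_i^*(\E R_{ij})V_j=V_i^*XV_j+Z_{ij},\qquad\|Z_{ij}\|\le C\mu .
\]
By (\ref{ward}) and the exponent $2$ case of (\ref{interp}), $\EE\sum_{j\ne i}\|Z_{ij}\|_2^2\le C\mu^{-K}$. Thus $\EE\sum_{j\ne i}\|Z_{ij}\|_p^p\le C\theta^p$.

On the diagonal, $q_i=(1-W_{ii})^{-1}-1$ with $0\le W_{ii}\le1/2$, so $q_i$ is a Lipschitz function of $W_{ii}$ for $\|\cdot\|_p$. Moreover $\E[q_i\mid V_i]=s+V_i^*XV_i+O(\mu)$. With (\ref{fluct}) and (\ref{interp}) we obtain
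\begin{equation}\label{a12}
\alpha_1+\alpha_2\le C(\sqrt\kappa\,\alpha_1+\alpha_3+\theta).
\end{equation}

\emph{The mean resolvent.} Put $\epsilon_k=(1+q_k)^{-1}-(1+s)^{-1}$, so that $|\epsilon_k|\le|q_k-s|$. Taking expectations in $1-tR=\sum_kV_k(1+q_k)^{-1}V_k^*R_k$ gives
\[
1-t\E R=\frac1{1+s}\sum_kM_k\E R_k+Y,\qquad Y=\sum_k\E V_k\epsilon_kV_k^*R_k .
\]
The positive operators $D_k=\E(R_k-R)$ satisfy $\|D_k\|\le\mu$ and $\sum D_k\le1$. By Cauchy-Schwarz, $\|\sum M_kD_k\|\le C\mu$. Hence $\sum M_k\E R_k=d\,\E R+O(\mu)$, and (\ref{mp}) yields $X=-g(Y+O(\mu))$.

Since $\sum_kR_kV_kV_k^*R_k\le4RTR\le1$, Cauchy-Schwarz also gives $YY^*\le\sum_k\E V_k\epsilon_k^2V_k^*$. The map $(Y_k)\mapsto\sum_k\E V_kY_kV_k^*$, on periodic families, is bounded on $L^\infty$, and on $L^1$ by (\ref{transport}). By interpolation, $\tau(|Y|^p)\le C\alpha_2^p$. As $0<g\le1/t$,
\[
\alpha_3\le Ct^{-1}(\alpha_2+\theta).
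\]
For large $t$, this and (\ref{a12}) imply $\alpha_2\le C\theta\le C\mu^{1/2}$.
\end{proof}

Apply Markov's inequality on a grid of mesh $\mu^{1/4}$. Since $q_i$ and $s$ are Lipschitz in $t$, there is an event $\mathcal E$ with $\Prob(\mathcal E^c)\le C\mu^{(p-1)/4}$ on which
\begin{equation}\label{good}
\|q_i(-t)-s(-t)\|\le C\mu^{1/4}\qquad(i\in F,\ t_0\le t\le2t_0).
\end{equation}

\subsection{Confinement of the spectrum}

We treat the three cases of Theorem \ref{thm:rm} together. Let $\cD_\varepsilon=\{|z|\ge b+\varepsilon\}$ in case (i), and $\cD_\varepsilon=\{|z|\le a-\varepsilon\}$ otherwise. Put $I_\varepsilon=\cD_\varepsilon\cap[0,\infty)$. Define
\begin{align*}
\iota&=0,&\beta_i&=V_i^*1_{(\cdot)}(T)V_i,&\varrho&=\tau(1_{(\cdot)}(T))&&\text{in cases (i), (ii)},\\
\iota&=1,&\beta_i&=(1_{(\cdot)}(G))_{ii},&\varrho&=\EE\tr\beta_i&&\text{in case (iii)}.
\end{align*}
We have $V_i^*\varphi(T)V_i=(G\varphi(G))_{ii}$ and $(1+q_i(z))^{-1}=1-V_i^*(T-z)^{-1}V_i$. With (\ref{transport}), these give in every case
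\begin{gather}
V_i^*1_{(\cdot)}(T)V_i=x^\iota\beta_i,\qquad\EE\tr\beta_i=x^{1-\iota}\varrho,\qquad\tau(T^\iota\varphi(T))=\int x^\iota\varphi\,d\varrho,\label{meas}\\
\big(z^\iota(1+q_i(z))\big)^{-1}=1-\iota-\widehat\beta_i(z).\label{schur}
\end{gather}
The function $h_0=z^\iota(1+s)$ is holomorphic, bounded and bounded away from zero on each $\cD_\varepsilon$. Our goal is to estimate
\[
u(\varepsilon)=\int_{I_\varepsilon}(1+x)\,d\varrho,
\]
which is at most $C\mu^{-K}$ a priori. Fix $\varepsilon/2\le\varepsilon_3<\varepsilon_2<\varepsilon_1\le\varepsilon$.

\begin{lemma}\label{lem:comp}
Let $\chi=x^{\iota/2}\chi_1$, where $\chi_1$ is real, bounded and Lipschitz on $[0,\infty)$, and supported in $I_{\varepsilon'}$ for some $\varepsilon'>\varepsilon_3$. Then
\[
\Big|\EE\int\chi^2\,d\tr\nu_i-d\int\chi^2\,d\varrho\Big|\le C\sqrt\mu\,u(\varepsilon_3).
\]
\end{lemma}

\begin{proof}
By independence, the first term is $\alpha^2=\EE\|\chi(T_i)M_i^{1/2}\|_2^2$. By (\ref{transport}) and (\ref{meas}),
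\[
\alpha_0^2:=\EE\|\chi(T)M_i^{1/2}\|_2^2=\tau(\chi(T)M\chi(T))=(d+O(\mu))\int\chi^2\,d\varrho .
\]
Let $E$, $E_i$ be the spectral measures of $T$, $T_i$. The double operator integral formula \cite{BiS} bounds $\|\chi(T)-\chi(T_i)\|_2^2$ by the integral of
\[
\Big|\frac{\chi(x)-\chi(y)}{x-y}\Big|^2\le C\big(x^{-\iota}1_{I_{\varepsilon_3}}(x)+\chi(y)^2\big)
\]
against the positive measure $\tr(E(dx)V_iV_i^*E_i(dy)V_iV_i^*)$. (If $\iota=1$, first replace $\sqrt x$ by $\sqrt{x+\delta}-\sqrt\delta$, and let $\delta\to0$.) The marginals of this measure are at most $(m+1)x^\iota\tr\beta_i$ and $(m+1)\tr\nu_i$. Since $\|M_i\|\le\mu$, we get $|\alpha-\alpha_0|^2\le C\mu(u(\varepsilon_3)+\alpha^2)$. As $\alpha_0^2\le Cu(\varepsilon_3)$, the lemma follows.
\end{proof}

Choose a smooth function $f$ on $\C$ which equals $1$ on $\cD_{\varepsilon_1}$ and is supported in $\cD_{(\varepsilon_1+\varepsilon_2)/2}$. We require that on $\R$ it be the square of a smooth real function, and that $\overline\partial f(z)=O(|\operatorname{Im}z|^3)$.

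\begin{lemma}\label{lem:lin}
There is $c>0$, independent of $\varepsilon_1,\varepsilon_2,\varepsilon_3$, such that on $\mathcal E$, for $i\in F$,
\[
\Big|\int f\,d\tr\beta_i-\int fh_0^{-2}x^\iota\,d\tr\nu_i\Big|\le C\mu^c\int_{I_{\varepsilon_2}}x^\iota\,d\tr\nu_i .
\]
\end{lemma}

\begin{proof}
We drop the index $i$. First we show that
\begin{equation}\label{smallmass}
\Big\|\int_{I_{\varepsilon/4}}x^\iota\,d\nu\Big\|\le C\mu^c .
\end{equation}
By (\ref{good}) and the two constants theorem, $\|q-s\|\le C\mu^c$ on $|z+t_0|\le t_0/4$. Put $y=t_0/(x+t_0)$. Cauchy's estimates and $\nu(\R)=m+O(\mu)$ give $\|\int y^k\,d(\nu-m\sigma)\|\le C4^k\mu^c$ for $k\ge0$. Fix a real polynomial $P$ with $P(y)\ge1$ for $x\in I_{\varepsilon/4}$ and $|P(y)|\le1/2$ on the support of $x^\iota\sigma$. Integrating $(1-y)^\iota P(y)^{2k}$ bounds the left side of (\ref{smallmass}) by $C4^{-k}+C^k\mu^c$. Taking $k$ to be a small multiple of $\log(1/\mu)$ proves (\ref{smallmass}), with a smaller $c$.

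Let $\nu'=x^\iota1_{I_{\varepsilon_2}}\nu$, let $\Omega=\nu'(\R)$, and write $z^\iota(1+q)=h+\widehat{\nu'}$. Then $h$ is holomorphic in the interior of $\cD_{\varepsilon_2}$, and we claim that
\begin{equation}\label{hclose}
\|h-h_0\|\le C\mu^c\quad\text{on the support of }f .
\end{equation}
Define $h^*$ like $h$, with $\varepsilon/4$ in place of $\varepsilon_2$. Then $h^*-h_0$ is holomorphic and locally uniformly bounded off $[0,b+\varepsilon/4]$, including at infinity, in case (i), and off $[a-\varepsilon/4,\infty)$ otherwise. It is $O(\mu^c)$ on $[-2t_0,-t_0]$, by (\ref{good}) and (\ref{smallmass}). The two constants theorem makes it $O(\mu^c)$ on $\cD_{\varepsilon/2}$, with a smaller $c$. On the support of $f$, the difference $h-h^*$ is $O(\mu^c)$ by (\ref{smallmass}). This proves (\ref{hclose}), with $c$ independent of the $\varepsilon_j$.

Put $\Phi=(h+\widehat{\nu'})^{-1}$. By (\ref{schur}), $\|\Phi(z)\|\le1+C/|\operatorname{Im}z|$, and on the support of $f$,
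\[
1-\iota-\widehat\beta=\Phi=h^{-1}-h^{-1}\widehat{\nu'}h^{-1}+h^{-1}\widehat{\nu'}\Phi\widehat{\nu'}h^{-1}.
\]
Integrate against $\pi^{-1}\overline\partial f$ and use the Cauchy-Pompeiu formula. In case (i), insert a cutoff at a radius tending to infinity; this is harmless because the last term is $O(|z|^{-2})$. On the support of $\overline\partial f$, the last term has trace norm at most $C\|\Omega\|\tr\Omega\,|\operatorname{Im}z|^{-3}$. Hence
\[
\int f\,d\tr\beta=\int f\tr(h^{-2}d\nu')+O(\|\Omega\|\tr\Omega).
\]
Now apply (\ref{smallmass}) and (\ref{hclose}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rm}]
Apply $\EE$ to Lemma \ref{lem:lin}. The event $\mathcal E^c$ contributes at most $C\mu^{(p-1)/4-K}$. Use Lemma \ref{lem:comp} with $\chi_1=\sqrt f/h_0$, and again with a function $\chi_1$ equal to $1$ on $I_{\varepsilon_2}$. With (\ref{meas}), this gives
\[
\Big|\int f\vartheta\,d\varrho\Big|\le C\mu^cu(\varepsilon_3)+C\mu^{(p-1)/4-K},\qquad\vartheta=x^{1-\iota}-\frac{d\,x^\iota}{h_0^2}.
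\]
Differentiating $x=-1/g+d/(1+mg)$ shows that
\[
x^\iota\vartheta=x-\frac d{(1+s)^2}=-\frac g{g'}\ne0
\]
off the support of $\sigma$. If $\iota=1$, then also $\vartheta(0)=1$. Thus $\vartheta$ has constant sign on $I_{\varepsilon/2}$, and $|\vartheta|\ge c'(1+x)$ there. We conclude that
\[
u(\varepsilon_1)\le C\mu^cu(\varepsilon_3)+C\mu^{(p-1)/4-K}.
\]
Choose $p\ge2K+4$ with $(p-1)/4-K\ge N$. This fixes $c$. Divide $[\varepsilon/2,\varepsilon]$ into $\lceil(N+K)/c\rceil$ equal parts and iterate, starting from $u(\varepsilon/2)\le C\mu^{-K}$.
\end{proof}

\section{Perturbations of a lattice}

\subsection{Definitions}

Fix a basis of $\Lambda$, and let $|\cdot|_\infty$ be the maximum norm on $\C$ in this basis. Distances between sites, that is, points of $\Lambda$, are measured in this norm. Decrease $\eta\le1$ so that the translates $\lambda+Q$ of the square $Q=[0,\eta]^2$ are disjoint. From now on, constants may depend on $\Lambda$ and $\eta$.

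A \emph{configuration} is a family $\xi=(\xi_\lambda)_{\lambda\in\Lambda}$ of points of $Q$, each given by its binary digits. It defines $\gamma_\lambda=\lambda+\xi_\lambda$. The configurations form a compact product of finite sets. If $N$ is a power of $2$, divide $Q$ into $N^2$ equal squares, and let $[\xi_\lambda]_N$ be the lower left corner of the one specified by the leading digits of $\xi_\lambda$.

\begin{definition}
A \emph{test of size $N$} is a set $\cB$ of configurations which is determined by the values $[\xi_\lambda]_N$, $|\lambda|_\infty\le N$. A configuration \emph{passes} the test if none of its $\Lambda$-translates lies in $\cB$.
\end{definition}

\begin{definition}
A random configuration is \emph{$N$-regular} if there are independent identically distributed \emph{seeds}, one at each site, such that:
\begin{enumerate}
\item $[\xi_\lambda]_N$ is obtained from the seeds within distance $N$ of $\lambda$ by a translation invariant rule;
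\item all the later digits are uniform, and independent of each other and of the seeds.
\end{enumerate}
\end{definition}

Both properties persist when $N$ increases, since further digits can be included in the seeds. The \emph{independent configuration}, in which the $\xi_\lambda$ are independent and uniform, is $N$-regular for all $N$.

\subsection{Tests for high levels}

Given a large $n$, let $J$ be the power of $2$ with
\[
n^{1/200}<J\le2n^{1/200},\qquad\text{and put}\qquad L=J^4 .
\]
Partition $\Lambda$ into \emph{blocks} $i+B_0$, $i\in L\Lambda$, of $L\times L$ sites. Each corresponds to a parallelogram of area $L^2/D$. The \emph{rim} of a block consists of its sites within distance $J$ of the complement. The \emph{core} consists of those at distance greater than $2J$.

For $\lambda\in B_0$, put $w_{i+\lambda}=U_iU_\lambda v_{\xi_{i+\lambda}}$. This is $v_{\gamma_{i+\lambda}}$ times a unimodular factor independent of $S$. Define
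\[
\cC_S:H_S\to l^2(\Lambda),\qquad\cC_Su=(\langle u,w_\lambda\rangle)_\lambda .
\]
Sampling means $A\le\cC_S^*\cC_S\le B$, and interpolation means $\cC_S\cC_S^*\ge A$.

\begin{definition}
A \emph{block projection of density $d$} is an orthogonal projection $\Pi=\bigoplus_i\Pi_i$ on $l^2(\Lambda)$ with the following properties. Each $\Pi_i$ is the direct sum of a projection on the core and of either $0$ or the identity on the rest of the block. It is determined by the values $[\xi_\lambda]_J$ on the core, by the same rule in every block. Its rank is a fixed number $r=dL^2/D+O(JL)$.
\end{definition}

The identity is a block projection of density $D$.

\begin{proposition}\label{prop:high}
Fix $K,m,d,\varepsilon$, with $0<d\ne m$ and $0<\varepsilon<a$. Let $|S|=m$, $n=\min S$ and $\max S\le n^K$, and let $\Pi$ be a block projection of density $d$. For large $n$ there is a test $\cB$ of size at most $n^{C_0}$, with $C_0$ depending only on $K$, such that:
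\begin{enumerate}
\item For every $N$, we have $\Prob(\xi\in\cB)\le C_Nn^{-N}$, uniformly in $S$, $\Pi$ and the $J$-regular configuration $\xi$.
\item If a configuration passes $\cB$, then $\cC_S^*\Pi\cC_S\le b+\varepsilon$. Moreover, $\cC_S^*\Pi\cC_S\ge a-\varepsilon$ if $d>m$, and $\Pi\cC_S\cC_S^*\Pi\ge(a-\varepsilon)\Pi$ if $d<m$.
\end{enumerate}
\end{proposition}

\begin{proof}
It suffices to obtain (2) with $5\varepsilon$ in place of $\varepsilon$. Write $P=P_S$. Choose isometries $\Theta_i$ of $\C^r$ onto the ranges of the $\Pi_i$, by the same rule in each block, and put $V_i=\cC_S^*\Theta_i$. Then $T=\cC_S^*\Pi\cC_S$. Let $X$ be one of the operators $bP-T$, $T-aP$ (if $d>m$) or $G-a$ (if $d<m$). We build a test for each and take their union.

\emph{Step 1: the test.} Split $L^2(\C)$ along the parallelograms, so that in each case $X$ is a matrix indexed by the blocks. By (\ref{lag}), its entries between blocks $k$ steps apart have norm at most $n^{C_1}e^{-k/n^K}$, with $C_1=C_1(K)$.

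Let $Z$ be a square of $N_1\times N_1$ blocks at the origin, and $3Z$ the concentric square three times as large. Average the block diagonal parts of $X$ over the $N_1^2$ tilings by translates of $Z$. The average differs from $X$ by at most $Cn^{C_1+3K}/N_1$. This is less than $\varepsilon$ if $N_1$ is a suitable power of $n$.

Let $\xi^\flat_\lambda=[\xi_\lambda]_{N_2}$ on $3Z$ and $\xi^\flat_\lambda=0$ elsewhere, where $N_2$ is comparable to a large power of $n$. By (\ref{lag}) and the Lipschitz bound for $v_z$, we have $\|1_Z(X(\xi)-X(\xi^\flat))1_Z\|\le\varepsilon$. Define
\[
\cB=\{\xi:\ 1_ZX(\xi^\flat)1_Z\not\ge-3\varepsilon\}.
\]
If $\xi$ passes, then the compressions of $X$ to all translates of $Z$ are at least $-4\varepsilon$. Hence $X\ge-5\varepsilon$, which proves (2).

\emph{Step 2: reduction to Theorem \ref{thm:rm}.} Condition on the seeds in all the rims. The $V_i$ become independent, and the configurations on the cores remain identically distributed. The event $\cB$ involves only seeds in $5Z$. We may therefore extend the rim seeds periodically from $5Z$, and we are in the setting of Section 3 with $F=5Z$.

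We show in Step 3 that this system is $\mu$-incoherent with $\mu=C/J$. Let $E=1_{(-\infty,-\varepsilon]}(X)$, so that $X\ge-\varepsilon-\|X\|E$. On $\cB$ we have $1_ZX1_Z\not\ge-2\varepsilon$, and thus $\tr(1_ZE1_Z)\ge\varepsilon/\|X\|\ge n^{-C}$. Theorem \ref{thm:rm} and Markov's inequality give (1).

\emph{Step 3: incoherence.} The number $r|F|$ is at most a fixed power of $J$. Since the points are separated, (\ref{lag}) gives $\|V_i^*V_j-m\delta_{ij}\|\le CL^2n^{-1/4}\le\mu$.

Given the seeds, the points $\gamma_\lambda$ are independent and uniform in squares $Q_\lambda$ of side $\eta/J$. The conditional mean of $w_\lambda w_\lambda^*$ is $P1_{Q_\lambda}P/|Q_\lambda|$. By Schur's test and (\ref{lag}), its norm is at most $Cn^{-1/4}J^{1/2}$. Hence $\|M_i\|\le CL^2n^{-1/4}J^{1/2}\le\mu$.

It remains to estimate $M=\E\sum\Pi_{\lambda\lambda'}w_\lambda w_{\lambda'}^*$. Let $\overline w_\lambda$ be the conditional mean of $w_\lambda$. The terms with $\lambda\ne\lambda'$ contribute at most the supremum of $\|\sum c_\lambda\overline w_\lambda\|^2$ over $\|c\|=1$ and over the seeds. Now $\sum c_\lambda\overline w_\lambda=Pf$, where $f$ is a combination of magnetic translates of indicators of small squares, with disjoint supports and coefficients $c_\lambda/|Q_\lambda|$. Smooth each indicator in an inner margin of width $\eta J^{-4}$. The resulting function $f_1$ satisfies $\|f-f_1\|^2\le C/J$ and $\|\mathbf af_1\|^2\le CJ^{10}$. By (\ref{energy}),
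\[
\|Pf\|^2\le C/J+CJ^{10}/n\le C/J .
\]

The terms with $\lambda=\lambda'$ give $P\omega P$, where $\omega=\sum_\lambda\E[\Pi_{\lambda\lambda}1_{Q_\lambda}]/|Q_\lambda|$. This is a step function of height at most $CJ^2$. Its core part is $L\Lambda$-periodic, and the other sites form a fraction $O(J^{-3})$ of each block. Using margins of width $\eta J^{-4}$ again, we find smooth $L\Lambda$-periodic functions $\omega_-\le\omega\le\omega_+$ with means $d+O(1/J)$ and second derivatives $O(J^{10})$. Their nonconstant Fourier coefficients have absolute sum $O(L^2J^{10})$, and the corresponding frequencies satisfy $|\zeta|\ge c/L$. By (\ref{mod}),
\[
\|P\omega_\pm P-dP\|\le C/J+CL^2J^{10}n^{-1/8}L^{1/4}\le C/J .
\]
Thus $\|M-d\|\le C/J$.
\end{proof}

\subsection{Tests for fixed levels}

\begin{proposition}\label{prop:fixed}
Fix $S$ with $m=|S|<D$. For every large $R$ there is a test of size at most $e^{3R^2}$, involving only sites with $|\lambda|\le CR$, such that:
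\begin{enumerate}
\item its probability for the independent configuration is at most $e^{-cR^2\log R}$;
\item every configuration which passes it is sampling for $\mathbf F^S$.
\end{enumerate}
\end{proposition}

\begin{proof}
Constants may depend on $S$. Call an event \emph{rare} if its probability is at most $e^{-cR^2\log R}$ for some $c>0$ and all large $R$. Put $\delta=e^{-R^2}$. For finite $E\subset\Lambda$, let $T_E=\sum_{\lambda\in E}v_{\gamma_\lambda}v_{\gamma_\lambda}^*$ and $\Phi(E)=\log\det(1+T_E/\delta)$, and let
\begin{equation}\label{ridge}
\rho_E(z)=\delta\langle(\delta+T_E)^{-1}v_z,v_z\rangle=\min_c\Big(\Big\|v_z-\sum_{\lambda\in E}c_\lambda v_{\gamma_\lambda}\Big\|^2+\delta\|c\|^2\Big).
\end{equation}
The function $\rho_E$ decreases as $E$ grows. For $\lambda\notin E$,
\begin{equation}\label{incr}
\Phi(E\cup\{\lambda\})-\Phi(E)=\varphi(\xi_\lambda),\qquad\varphi(z)=\log(1+\rho_E(\lambda+z)/\delta).
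\end{equation}

\emph{Step 1: concentration.} The function $z\mapsto\rho_E(\lambda+z)$ has the form $\langle Yv_z,v_z\rangle$ with $\|Y\|\le1$. Expand $v_z$ in the orthonormal basis obtained from the monomials. This shows that the function extends from $\R^2$ to an entire function on $\C^2$, bounded by $Ce^{C|\zeta|^2}$. By Cauchy's estimates at radius $\sqrt N$, its Taylor polynomial of degree $N\ge4t^2$ approximates it on $|z|\le t$ with error at most
\begin{equation}\label{taylor}
C(Ct/\sqrt N)^N .
\end{equation}
For $N=\lceil3R^2/\log R\rceil$, the error on $Q$ is at most $\delta^2$. Apply Theorem C to the Taylor polynomial of $\delta+\rho_E(\lambda+\cdot)$. With $\varphi^*=\max_Q\varphi$ we get, conditionally on all the other points,
\begin{equation}\label{expmom}
\E\exp\big((\varphi^*-\varphi(\xi_\lambda))/2N\big)\le C .
\end{equation}
By (\ref{incr}) and Jensen's inequality, each martingale difference $\Delta$ of $\Phi(E)$ satisfies $\E e^{\pm\Delta/2N}\le C$, conditionally on the past. If $|E|=O(R^2)$ and $\theta>0$ is fixed, the event $|\Phi(E)-\E\Phi(E)|>\theta R^4$ is therefore rare.

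\emph{Step 2: the mean increment.} Write $E_t=\Lambda\cap\{|z|\le t\}$. Fix $\kappa>0$ with $m(1+\kappa)<(1-3\kappa)D$. Consider the span of the basis vectors obtained from monomials of degree at most $(1+\kappa)\pi t^2$. By the tail bound for the Poisson distribution, $v_z$ is within $e^{-ct^2}$ of this span when $|z|\le t+2$ and $t$ is large. Take $t=C_2R$, with $C_2\ge1$ so large that $e^{-ct^2}\le\delta$. Counting dimensions, we obtain
\[
\Phi(E_t)\le m\big((1+\kappa)\pi t^2+1\big)\log(1+m|E_t|/\delta)+1\le(1-3\kappa)R^2|E_t| .
\]
Insert the sites of $E_t$ in lexicographic order. By monotonicity and translation invariance, the expectation of the increment (\ref{incr}) is at most $(1-3\kappa)R^2$ whenever $E$ contains all the sites of $\lambda+E_{2t}$ which precede $\lambda$.

\emph{Step 3: propagation of smallness.} Let $0<\theta<1$. Start from $E_{3t}\setminus E_{\theta R}$ and insert the sites of $E_{\theta R}$ in lexicographic order. Let $\varphi_\lambda^*$ be the successive maxima in (\ref{incr}). Use Step 2, the concentration of $\Phi(E_{3t})$ and $\Phi(E_{3t}\setminus E_{\theta R})$, and (\ref{expmom}). Outside a rare event they give
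\[
\sum_{\lambda\in E_{\theta R}}\varphi_\lambda^*\le(1-2\kappa)R^2|E_{\theta R}| .
\]
Then $\varphi_\lambda^*\le(1-\kappa)R^2$ for at least $\kappa|E_{\theta R}|$ sites, and $\rho_{E_{3t}}\le e^{-\kappa R^2}$ on the corresponding squares $\lambda+Q$. These squares fill a fraction of the disc $|z|\le2\theta R$ which is bounded below independently of $\theta$. By (\ref{taylor}) and Theorem C, now with $N=\lceil C_3\theta^2R^2\rceil$, on this disc we have
\[
\rho_{E_{3t}}\le C^N\big(e^{-\kappa R^2}+C_3^{-N/2}\big),
\]
where $C$ is independent of $C_3$ and $\theta$. Choose $C_3$ large and then $\theta$ small. Outside a rare event, $\rho_{E_{3t}}\le e^{-c_1R^2}$ on a fundamental parallelogram of $\Lambda$.

Rounding the points to a precision comparable to $e^{-2R^2}$ changes $T_{E_{3t}}$ by at most $\delta/2$, and hence changes $\rho_{E_{3t}}$ by a factor at most $2$. Our test is the event that, after rounding, $\rho_{E_{3t}}>2e^{-c_1R^2}$ somewhere on the parallelogram. It is rare.

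\emph{Step 4: sampling.} Suppose that a configuration passes. By (\ref{ridge}), for every $z\in\C$,
\[
v_z=\sum_{|\lambda-z|\le4t}c_\lambda(z)v_{\gamma_\lambda}+r_z,\qquad\|r_z\|^2\le4e^{-c_1R^2},\qquad\|c(z)\|^2\le e^{R^2}.
\]
Thus $|r_z(w)|\le Ce^{-c_1R^2/2}$ everywhere. By (\ref{lag}), also $|r_z(w)|\le e^{-c|z-w|^2}$ for $|z-w|\ge CR$. By Schur's test, the integral operator with kernel $\overline{r_z(w)}$ has norm at most $1/2$. Pairing with $u\in H_S$ gives $\|u\|\le C_R\|u|_\Gamma\|_{l^2}+\frac12\|u\|$. The upper sampling bound holds for every configuration, by Schur's test for the Gram matrix.
\end{proof}

\subsection{Passing all the tests}

The next lemma essentially squares the probability of failure, and barely increases the probabilities of other events.

\begin{lemma}\label{lem:repair}
Let $\xi$ be $N$-regular, and let $\cB$ be a test of size $N$ with $\Prob(\xi\in\cB)\le p$. There is a $16N$-regular $\xi'$ such that $\Prob(\xi'\in\cB)\le CN^2p^2$ and
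\begin{equation}\label{transfer}
\Prob(\xi'\in\mathcal A)\le e^{C(t+N)^2p}\,\Prob(\xi\in\mathcal A)
\end{equation}
for every event $\mathcal A$ involving only sites with $|\lambda|_\infty\le t$. The constant $C$ is absolute.
\end{lemma}

\begin{proof}
Call $\lambda$ \emph{bad} if the translate of $\xi$ centred at $\lambda$ lies in $\cB$. This depends only on the seeds in the \emph{box} of radius $2N$ around $\lambda$. Call $\lambda$ \emph{chosen} if it is the lexicographically first bad site within distance $8N$ of itself. Chosen sites are more than $8N$ apart. Replace the seeds in their boxes by independent copies, and compute $\xi'$ by the old rule, keeping the later digits. Taking pairs of old and fresh seeds as the new seeds, we see that $\xi'$ is $16N$-regular.

Let $E$ be a fixed set of sites, more than $8N$ apart. The configuration resampled on their boxes has the law of $\xi$. It is independent of the event that all sites of $E$ were bad, which has probability at most $p^{|E|}$. Now sum over the possible sets $E$ of chosen sites within distance $t+3N$ of the origin. This gives (\ref{transfer}).

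In the same way, the probability that $\xi'\in\cB$ and some site with $|\lambda|_\infty\le4N$ is chosen is at most $CN^2p^2$. Suppose that $\xi'\in\cB$ and no such site is chosen. Then the origin was bad. The first bad site with $|\lambda|_\infty\le4N$ was not chosen, so there is a bad site with $4N<|\lambda'|_\infty\le12N$. Its box is disjoint from that of the origin. This case also has probability at most $CN^2p^2$.
\end{proof}

By a \emph{family} we mean a collection of tests from Proposition \ref{prop:high}, with fixed parameters $K,m,d,\varepsilon$, which has at most $n^C$ members for each $n$.

\begin{proposition}\label{prop:all}
Given countably many families with the same $K$, there is a configuration which passes all but finitely many tests of each family, and which is sampling for every $\mathbf F^S$ with $|S|<D$.
\end{proposition}

\begin{proof}
Choose $k\geq1$ with $2^k\ge400C_0$. Put $q=3\cdot2^k$ and $N_j=N_0^{2^j}$, where $N_0$ is a large power of $2$. We construct increasing tests $\cB_j$ of size $N_j$, and $N_j$-regular configurations $\xi^j$, such that
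\begin{equation}\label{ind}
\Prob(\xi^j\in\cB_j)\le N_j^{-q}.
\end{equation}
Start with $\cB_0=\emptyset$ and the independent configuration. Obtain $\xi^j$ from $\xi^{j-1}$ by applying Lemma \ref{lem:repair} twice to $\cB_{j-1}$. Then $\xi^j$ is $256N_{j-1}$-regular, hence $N_j$-regular, and
\[
\Prob(\xi^j\in\cB_{j-1})\le CN_{j-1}^{6-4q}\le\tfrac12N_j^{-q}.
\]
We may thus form $\cB_j$ by adding tests of total probability at most $\frac12N_j^{-q}$. There are two kinds of candidates.

First take the tests of one family with $N_{j-1}<n^{C_0}\le N_j$, where $j\ge k$. For these $J\ge N_{j-k}$, so Proposition \ref{prop:high} applies to $\xi^{j-k}$. By (\ref{transfer}), passing to $\xi^j$ multiplies probabilities by at most $\exp(CkN_j^2N_{j-k}^{-q})=O(1)$. Their union therefore has probability $o(N_j^{-q})$.

Next take the test of Proposition \ref{prop:fixed} for one set $S$, with $3R^2=\log N_j$. Passing from $\xi^0$ to $\xi^j$ multiplies its probability by at most
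\[
\exp\Big(C\sum_i(R+N_i)^2N_i^{-q}\Big)\le e^{CR^2}.
\]
Its probability is then at most $e^{CR^2-cR^2\log R}=o(N_j^{-q})$.

These estimates use only (\ref{ind}) at the earlier stages. Enumerate the families and the sets $S$ together. Add the tests of the $l$th item at every stage $j\ge j_l$, where $j_l$ is so large that they have probability at most $2^{-l-1}N_j^{-q}$. This proves (\ref{ind}).

Since $(2j+1)^2N_j^{-q}<1$, some configuration avoids all translates of $\cB_j$ by $|\lambda|_\infty\le j$. Tests are open and closed, so any limit point of these configurations passes every $\cB_j$.
\end{proof}

\section{Sampling in $\mathbf F^S$}

\subsection{Definitions}

Put $D_0=\lfloor D\rfloor$ and $K=2000^{D_0+1}$. Let $S=\{k_1>k_2>\cdots\}$ have at most $D_0+1$ elements. Let $j$ be the first index for which $k_{j+1}\le k_j^{1/2000}$ or $k_{j+1}$ does not exist. Set
\[
S_1=\{k_1,\dots,k_j\},\qquad S_0=S\setminus S_1,\qquad n=k_j .
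\]
Then
\[
S_0\subset[0,n^{1/2000}],\qquad S_1\subset[n,n^K].
\]
For each $n$ there are only finitely many such $S$, and their number grows polynomially. We use the parameters $J$, $L$ attached to this $n$. The set $S_0$ may be empty.

Choose dilates $\Lambda_\pm$ of $\Lambda$ whose densities $D_\pm$ satisfy
\[
D_-<1<D_+,\qquad D_0D_+<D<(D_0+1)D_- .
\]
We take dilation factors of the form $2^l/l'$ with positive integers $l,l'$. Then $L\Lambda\subset\Lambda_\pm$ for large $n$.

\subsection{Erasing the low levels}

Let $\psi_k(z)=(\pi^k/k!)^{1/2}\overline z^ke^{-\pi|z|^2/2}$. Up to sign, this is the image of the Gaussian under the unitary map $H_0\to H_k$. Define
\[
\Psi_\pm:l^2(S_0\times\Lambda_\pm)\to H_{S_0},\qquad\Psi_\pm c=\sum c_{k,\nu}U_\nu\psi_k .
\]
By Theorem A, $\Psi_+$ has a right inverse and $\Psi_-$ has a left inverse. The norms of all four operators are bounded independently of $S_0$.

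Let $Y_\pm$ be the matrix of $\cC_{S_0}\Psi_\pm$, modified in two ways. We replace $\xi_\lambda$ by $[\xi_\lambda]_J$, and we set the entries with $|\lambda-\nu|_\infty>J$ equal to zero.

\begin{lemma}\label{lem:erase}
For large $n$ and every configuration,
\begin{equation}\label{approx}
\|\cC_{S_0}\Psi_\pm-Y_\pm\|\le J^{-1/2}.
\end{equation}
There are block projections $\Pi^\pm$ of densities $d_\pm=D-|S_0|D_\pm>0$ such that, for every configuration:
\begin{enumerate}
\item $\|\Pi^+\cC_{S_0}\|\le CJ^{-1/2}$.
\item If $\cC_{S_0}^*\cC_{S_0}\ge A$ and $n\ge n(A)$, then
\[
\|(1-\Pi^-)c\|\le C_A\big(\|\cC_{S_0}^*c\|+J^{-1/2}\|c\|\big),\qquad c\in l^2(\Lambda).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
An entry of $\cC_{S_0}\Psi_\pm$ is $(U_{\nu-\lambda}\psi_k)(\xi_\lambda)$, times a unimodular factor independent of $\xi$. This function and its gradient are $O(k+1)$ on $Q$ when $|\nu-\lambda|^2\le C(k+1)$, and $O(e^{-|\nu-\lambda|^2})$ otherwise. Since $k\le J^{1/10}$, the row and column sums of the difference in (\ref{approx}) are $O(J^{1/5-1})$. Schur's test proves (\ref{approx}).

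The restriction of $Y_\pm$ to the rows of a block is the same function of the rounded points in every block, up to unimodular factors in the columns. So the following choices can be made by one rule for all blocks.

The number of columns of $Y_+$ with $\nu$ within distance $J$ of a block is $|S_0|D_+L^2/D+O(JL)$. Let $r$ be the number of core sites minus this number. Let $\Pi_i^+$ project onto an $r$-dimensional space of vectors which are supported on the core and orthogonal to these columns. Then $\Pi^+Y_+=0$. Assertion (1) follows from (\ref{approx}) and the right invertibility of $\Psi_+$.

For $\Pi^-$, keep only the columns of $Y_-$ for which all sites within distance $J$ of $\nu$ lie in one core. Call the resulting matrix $Y$. It has $|S_0|D_-L^2/D+O(JL)$ columns for each block. Let $r$ be $L^2$ minus this number. Let $\Pi_i^-$ be a projection of rank $r$ which is the identity off the core and annihilates these columns.

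Under the hypothesis of (2), the matrix $Y$ is bounded below by a constant depending on $A$, by (\ref{approx}). Its columns are therefore independent, and $1-\Pi^-$ is exactly the projection onto its range. Hence $\|(1-\Pi^-)c\|\le C_A\|Y^*c\|$, and (\ref{approx}) gives (2).
\end{proof}

The choice of $D_\pm$ ensures that
\begin{equation}\label{dpm}
d_+>|S_1|\quad\text{if }|S|\le D_0,\qquad d_-<|S_1|\quad\text{if }|S|=D_0+1 .
\end{equation}

\subsection{Main result}

We now define $\Gamma$. Apply Proposition \ref{prop:all} to the following families.
\begin{itemize}
\item For each $m$ and each small $\varepsilon=1/l$, the tests for the sets with $|S|=m$ and $\max S\le(\min S)^2$, with $\Pi$ the identity.
\item For $|S|\le D_0$, the tests for $S_1$ with $\Pi=\Pi^+$; for $|S|=D_0+1$, the tests for $S_1$ with $\Pi=\Pi^-$. Here $\varepsilon=a/2$, and there is one family for each pair $(|S_0|,|S_1|)$.
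\end{itemize}
Let $\Gamma=\{\lambda+\xi_\lambda\}$ be the resulting sequence. The families of the first kind and Proposition \ref{prop:high}(2) give at once:

\begin{theorem}\label{thm:asym}
Fix $m$, and let $\min S\to\infty$ with $|S|=m$ and $\max S\le(\min S)^2$. The upper inequality in (\ref{sampling}) holds with $B=(\sqrt D+\sqrt m)^2+o(1)$. Moreover $A=(\sqrt D-\sqrt m)^2-o(1)$ is a lower sampling bound if $m<D$, and an interpolation bound if $m>D$.
\end{theorem}

Each $\cC_{\{k\}}$ is bounded, so the case $m=1$ shows that $B_1=\sup_k\|\cC_{\{k\}}\|^2$ is finite. Consequently,
\begin{equation}\label{bessel}
\|\cC_S\|^2\le B_1|S|\qquad\text{for every }S .
\end{equation}

\begin{theorem}\label{thm:samp}
$\Gamma$ is sampling for $\mathbf F^S$ if and only if $|S|<D$. The bounds $A$ and $B$ can be chosen independently of $S$.
\end{theorem}

\begin{proof}
Necessity follows from Theorem B, since $\Gamma$ has density $D$ and $D$ is not an integer. The upper bound is (\ref{bessel}).

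For the lower bound, let $m\le D_0$, and assume inductively that all sets with fewer than $m$ elements have a common lower bound. Let $|S|=m$, and write $u\in H_S$ as $u_0+u_1$ with $u_j\in H_{S_j}$. The constants below are independent of $S$.

For large $n$, Proposition \ref{prop:high}(2), (\ref{dpm}) and Lemma \ref{lem:erase}(1) give
\[
\|u_1\|\le C\|\Pi^+\cC_{S_1}u_1\|\le C\|\cC_Su\|+CJ^{-1/2}\|u_0\| .
\]
The induction hypothesis and (\ref{bessel}) give
\[
\|u_0\|\le C\|\cC_{S_0}u_0\|\le C\|\cC_Su\|+C\|u_1\| .
\]
Together they imply $\|u\|\le C\|\cC_Su\|$ once $n$ exceeds a fixed threshold. Only finitely many sets $S$ remain. Each of them has a positive lower bound, by Proposition \ref{prop:all}.
\end{proof}

\begin{corollary}\label{cor:gabor}
For every $m\ge1$ and $0<\varepsilon<1$ there is a uniformly discrete set of density $m+\varepsilon$ over which every vector of $m$ distinct Hermite functions generates a Gabor frame for $L^2(\R,\C^m)$. The frame bounds can be chosen independently of the vector.
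\end{corollary}

\section{Interpolation in $\mathbf F^S$}

The same sequence $\Gamma$ solves the dual problem. The proof uses Theorem \ref{thm:samp} for the low part $S_0$.

\begin{theorem}\label{thm:int}
There are $A>0$ and $n_0$ such that $\Gamma$ is interpolating for $\mathbf F^S$, with bound $A$, whenever $|S|>D$ and $\max S\ge n_0$. It is not interpolating when $|S|<D$.
\end{theorem}

\begin{proof}
The last assertion follows from Theorem B. An interpolation bound for $S$ is also one for every larger set. We may therefore keep only the $D_0+1$ largest elements of $S$. Then $n\ge n_0^{1/K}$ is large and $|S_0|\le D_0$. By Theorem \ref{thm:samp}, Lemma \ref{lem:erase}(2) applies with a constant independent of $S$:
\[
\|(1-\Pi^-)c\|\le C\|\cC_{S_0}^*c\|+CJ^{-1/2}\|c\| .
\]
Proposition \ref{prop:high}(2), (\ref{dpm}) and (\ref{bessel}) give
\[
\|\Pi^-c\|\le C\|\cC_{S_1}^*\Pi^-c\|\le C\|\cC_{S_1}^*c\|+C\|(1-\Pi^-)c\| .
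\]
Since $\|\cC_S^*c\|^2=\|\cC_{S_0}^*c\|^2+\|\cC_{S_1}^*c\|^2$, we obtain $\|c\|\le C\|\cC_S^*c\|$ for large $n_0$.
\end{proof}

Equivalently, the vectors $(h_k)_{k\in S}$ in Theorem \ref{thm:int} generate Gabor Riesz sequences over $\Gamma$, with bounds $A$ and $B_1|S|$.

\section{Applications and open problems}

\subsection{Multiplexing}

Assign the window $h_k$ to the $k$th of infinitely many users, and transmit the samples of the sum of their Gabor transforms. By Corollary \ref{cor:gabor}, any $m$ users can share one set of density $m+\varepsilon$, and the amplification of noise is bounded independently of who they are. At twice this rate, the receiver need not know which users are active.

\begin{corollary}
Let $D>2m$. Suppose that $F$ and $F'$ each have at most $m$ nonzero true polyanalytic components, of arbitrary orders. Then
\[
A\|F-F'\|^2\le\sum_{\gamma\in\Gamma}|F(\gamma)-F'(\gamma)|^2e^{-\pi|\gamma|^2}\le B\|F-F'\|^2 .
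\]
\end{corollary}

\begin{proof}
The difference belongs to some $\mathbf F^S$ with $|S|\le2m<D$.
\end{proof}

\subsection{The magnetic Schr\"odinger equation}

The Landau Hamiltonian with one flux quantum per unit area is $\mathcal H=\sum_k2\pi(2k+1)P_k$. Bounds which are uniform in $k$ allow us to recover an \emph{arbitrary} $u\in L^2(\C)$ from its evolution at the points of $\Gamma$.

\begin{corollary}
If $D>1$, then for every $u\in L^2(\C)$,
\[
\frac A2\|u\|^2\le\int_0^{1/2}\sum_{\gamma\in\Gamma}\big|(e^{-it\mathcal H}u)(\gamma)\big|^2\,dt\le\frac B2\|u\|^2 .
\]
No uniformly discrete set of lower Beurling density at most $1$ has this property.
\end{corollary}

\begin{proof}
If $u$ has finitely many components, Parseval's identity in $t$ shows that the integral equals $\frac12\sum_k\sum_\gamma|P_ku(\gamma)|^2$. Apply Theorem \ref{thm:samp} to each $k$. The values on $\Gamma$ and the inequalities extend to all $u$ by continuity. The last assertion is Theorem A, applied to $u\in H_0$.
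\end{proof}

\subsection{Further questions}

We have not removed the finitely many possible exceptions in Theorem \ref{thm:int}. An analogue of Proposition \ref{prop:fixed} for interpolation would do so.

Our sequence $\Gamma$ is obtained by a probabilistic argument. Is there a \emph{lattice} on which the Hermite functions have common frame bounds? In view of \cite{Lemvig}, lattices of irrational density are the natural candidates.

Finally, we do not know whether the ratio $(\sqrt D+1)^2/(\sqrt D-1)^2$ in Theorem \ref{thm:asym} is the smallest upper limit of the condition numbers for $h_n$ that a set of density $D>1$ can achieve.

\end{document}
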